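# A short proof that spreading models need not be $c_0$, $\ell_1$ or reflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulakis, Odell, Schlumprecht and Tomczak-Jaegermann constructed a reflexive Banach space all of whose spreading models contain $\ell_1$, although none is isomorphic to $\ell_1$. We give a short elementary proof for the same space. It uses neither Krivine's theorem nor the non-distortion of $\ell_1$, and both conclusions follow from a single lemma. It also shows that every infinite-dimensional closed subspace of every spreading model contains $\ell_1$.

## 1. Introduction

Scalars are real, and $(e_j)$ is the unit vector basis of $c_{00}$. A normalized basic sequence $(x_k)$ has a *spreading model* if the limit
$$\|a\|_E=\lim_{\substack{k_1<\dots<k_d\\ k_1\to\infty}}\Big\|\sum_{j=1}^d a_jx_{k_j}\Big\|$$
exists for every $a=\sum_{j\le d}a_je_j\in c_{00}$. The spreading model $E$ is the completion of $c_{00}$ in this norm.

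### Previous results

Odell and Schlumprecht [OS] constructed a space none of whose spreading models contains $c_0$ or any $\ell_p$; see [AKT, AB] for later variants. Milman asked whether every space must at least have a spreading model that is reflexive or isomorphic to $c_0$ or $\ell_1$. Androulakis, Odell, Schlumprecht and Tomczak-Jaegermann answered this negatively [AOST, Theorems 2.1 and 2.2].

Theirs is the only proof I know of. It has two parts.

- To exclude $\ell_1$, it uses the spreading-model form of James's non-distortion theorem to pass to an almost isometric $\ell_1$ spreading model. It then applies a diagonalization lemma (Lemma 2.3) and a Ramsey stabilization lemma (Lemma 2.4).
- To embed $\ell_1$, it uses Krivine's theorem [K], in Lemberg's form for identically distributed blocks [L], together with Lemma 2.4 to construct special averages (Lemma 2.5). It then interlaces infinitely many sequences of such averages.

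### The result

We prove the following theorem, which contains Theorems 2.1 and 2.2 of [AOST].

**Theorem.** *The space $X$ defined by (1) below is reflexive and has a normalized $1$-unconditional basis. Let $E$ be the spreading model of any normalized basic sequence in $X$. Then:*

*(a) every infinite-dimensional closed subspace of $E$ contains an isomorphic copy of $\ell_1$;*

*(b) the basis of $E$ is weakly null, and $E$ does not embed in $\ell_1$.*

*In particular, $E$ is not reflexive and is not isomorphic to $c_0$ or $\ell_1$.*

### What is new

We pass to the limit once, at the start, and then work inside $E$. Lemma 1 shows that, up to an error of $\|a\|_\infty$, the norm of $E$ is a plain sum of seminorms $\sum_i p_i(a)$. Lemma 2 shows that the tails of this series are not uniformly small on any block subspace.

Both conclusions follow at once. The tails tend to zero pointwise, so a gliding hump produces $\ell_1$. They tend to zero uniformly on the basis vectors, so the basis is not equivalent to that of $\ell_1$.

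These two lemmas replace Krivine's theorem, the non-distortion theorem and all three lemmas of the original proof. Statement (a) is also stronger than the conclusion of [AOST], which is that $E$ itself contains $\ell_1$.

### Borrowed ideas

The space and the final gliding hump come from [AOST]. The proof of their Lemma 2.4 also uses the fact that an early block limits the number of active terms in the norm. Limits of the auxiliary norms appear in the proof of [OS, Theorem 1.3]. Estimate (2) and the iteration in Lemma 2 are familiar devices from the study of $\ell_1$-averages [J2, S, GM]. All of these steps are proved below.

### Standard facts

We use only the following textbook results, and only in Section 4; see [LT] for the last three.

- **Brunel–Sucheston** [BS]. Every normalized basic sequence has a subsequence with a spreading model.
- **James** [J1]. A space with an unconditional basis is reflexive unless some normalized block sequence is equivalent to the unit vector basis of $c_0$ or $\ell_1$.
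- **Bessaga–Pełczyński.** In a space with a basis, every infinite-dimensional closed subspace contains a sequence equivalent to a block sequence. Every normalized weakly null sequence has a subsequence that differs from a normalized block sequence by a norm-null sequence.
- **Schur.** Weakly null sequences in $\ell_1$ are norm null.

## 2. The space

For $A\subset\mathbb N$ and $x\in c_{00}$, let $Ax$ be the restriction of $x$ to $A$. We write $A<B$ if $\max A<\min B$, and $x<y$ if $\operatorname{supp}x<\operatorname{supp}y$.

Fix positive integers $(n_i)$ with
$$\sup_i n_i^{1/i}=\infty,$$
for example $n_i=i!$. Let $X$ be the completion of $c_{00}$ under a norm satisfying
$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{k}\sum_{i=1}^k3^{-i}\big\|[k,\infty)x\big\|_i\Big\},\qquad 
\|x\|_i=\sup_{A_1<\dots<A_{n_i}}\sum_{l=1}^{n_i}\|A_lx\|.\tag{1}$$

The norm is obtained as in [FJ]. Start with $\|\cdot\|_\infty$ and repeatedly substitute the current norm into the right side of (1). This gives an increasing sequence of $1$-unconditional norms. In each of them every $e_j$ has norm $1$, because $\sum_i3^{-i}=\frac12$. So they converge pointwise, and the limit satisfies (1), since increasing limits commute with finite sums and with suprema. Thus $(e_j)$ is a normalized $1$-unconditional basis of $X$. Each $\|\cdot\|_i$ is a $1$-unconditional norm bounded by $n_i\|\cdot\|$.

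For successive vectors $y_1<y_2<\cdots$ in $c_{00}$ and all $M,i$ we have
$$\Big\|\sum_{j=1}^M y_j\Big\|_i\le (M+n_i)\max_{j\le M}\|y_j\|,\qquad 
\Big\|\sum_{j=1}^{n_i}y_j\Big\|_i\ge\sum_{j=1}^{n_i}\|y_j\|.\tag{2}$$
For the second inequality, take $A_j=\operatorname{supp}y_j$. For the first, fix $A_1<\dots<A_{n_i}$ and consider the pairs $(l,j)$ with $A_ly_j\neq0$. If $(l,j)$ and $(l',j')$ are such pairs and $l<l'$, then $j\le j'$. Hence distinct pairs have distinct sums $l+j$, and there are fewer than $M+n_i$ pairs. Each contributes $\|A_ly_j\|\le\|y_j\|$.

## 3. Two lemmas

Let $(x_k)$ be a normalized block sequence in $X$ with spreading model $E$. The basis $(e_j)$ of $E$ is normalized, $1$-unconditional and isometrically equivalent to each of its subsequences. In particular $\|a\|_\infty\le\|a\|_E$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For bounded functions of $(k_1,\dots,k_d)$ put
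$$\operatorname{Lim}=\lim_{k_1\to\mathcal U}\cdots\lim_{k_d\to\mathcal U},$$
where the limit in $k_d$ is taken first. This operation is linear, preserves inequalities and commutes with finite maxima. It depends only on the tuples $k_1<\dots<k_d$ with $k_1$ large.

For $a=\sum_{j\le d}a_je_j$ we have $\|a\|_E=\operatorname{Lim}\|\sum_j a_jx_{k_j}\|$. Define
$$p_i(a)=3^{-i}\operatorname{Lim}\Big\|\sum_{j=1}^da_jx_{k_j}\Big\|_i .$$
Each $p_i$ is a seminorm on $c_{00}$ that does not increase when coordinates are deleted, and $p_i(e_j)=p_i(e_1)$ for all $j$. Taking limits in (2) gives, for $u_1<u_2<\cdots$ in $c_{00}$,
$$p_i\Big(\sum_{j=1}^Mu_j\Big)\le3^{-i}(M+n_i)\max_{j\le M}\|u_j\|_E,\qquad 
p_i\Big(\sum_{j=1}^{n_i}u_j\Big)\ge3^{-i}\sum_{j=1}^{n_i}\|u_j\|_E.\tag{3}$$

**Lemma 1.** *For every $a\in c_{00}$,*
$$\sum_{i=1}^\infty p_i(a)\ \le\ \|a\|_E\ \le\ \|a\|_\infty+\sum_{i=1}^\infty p_i(a).$$

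*Proof.* Let $k_1<\dots<k_d$ and $y=\sum_{j\le d}a_jx_{k_j}$. If $k_1\ge m$, then $y$ is supported in $[m,\infty)$, so (1) gives $\sum_{i\le m}3^{-i}\|y\|_i\le\|y\|$. Apply $\operatorname{Lim}$ and let $m\to\infty$ to obtain the left inequality.

For the right inequality, put $r_j=\max\operatorname{supp}x_{k_j}$ and $z_j=\sum_{l>j}a_lx_{k_l}$. We claim that
$$\|y\|\le\|a\|_\infty+\max_{1\le j\le d}\ \sum_{i=1}^{r_j}3^{-i}\|z_j\|_i.\tag{4}$$
Indeed, $\|y\|_\infty\le\|a\|_\infty$, and the values $k>r_d$ contribute nothing in (1). If $k\le r_d$, let $j$ be least with $k\le r_j$. Then
$$[k,\infty)y=a_j\,[k,\infty)x_{k_j}+z_j .$$
The triangle inequality and (1), applied to the unit vector $x_{k_j}$, give
$$\sum_{i=1}^k3^{-i}\|[k,\infty)y\|_i\le|a_j|+\sum_{i=1}^{r_j}3^{-i}\|z_j\|_i .$$
This proves (4).

Now apply $\operatorname{Lim}$ to (4). In the $j$-th term of the maximum, $r_j$ depends only on $k_j$, while $z_j$ depends only on $k_{j+1},\dots,k_d$. The limits in these later variables are taken first, with $r_j$ fixed. They turn this finite sum into
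$$\sum_{i=1}^{r_j}p_i\big((j,\infty)a\big)\le\sum_{i=1}^\infty p_i(a).$$
The remaining limits preserve this bound. $\square$

For $m\ge0$ define the tail seminorm
$$t_m(a)=\sum_{i>m}p_i(a).$$
By Lemma 1, $t_m(a)\to0$ as $m\to\infty$, for each $a\in c_{00}$.

**Lemma 2.** *For every $m\ge0$ and every normalized block sequence $(u_j)$ in $E$, there is $u\in\operatorname{span}(u_j)$ with $t_m(u)>\frac14\|u\|_E$.*

*Proof.* Suppose that $t_m\le\frac14\|\cdot\|_E$ on $V=\operatorname{span}(u_j)$. Put $C=1+\sum_{i\le m}3^{-i}n_i$ and fix an integer $M>4C$. Then $(2M+4C)/3=M^\alpha$ for some $\alpha\in(0,1)$.

Let $v_1<\dots<v_M$ be vectors in $V$ of norm at most $s$, and let $v$ be their sum. Then $\|v\|_\infty\le s$, so Lemma 1 and (3) give
$$\|v\|_E\le s+\sum_{i\le m}3^{-i}(M+n_i)s+t_m(v)\le\Big(\frac M2+C\Big)s+\frac14\|v\|_E .$$
Hence $\|v\|_E\le M^\alpha s$.

By induction on $r$, every sum of $M^r$ consecutive vectors $u_j$ has norm at most $M^{\alpha r}$. Given $i$, choose $r$ with $n_i\le M^r<Mn_i$. By (3), Lemma 1 and unconditionality,
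$$3^{-i}n_i\le p_i\Big(\sum_{j\le n_i}u_j\Big)\le\Big\|\sum_{j\le M^r}u_j\Big\|_E\le(Mn_i)^\alpha .$$
Thus $n_i^{1-\alpha}\le 3^iM\le(3M)^i$ for every $i$. This contradicts $\sup_i n_i^{1/i}=\infty$. $\square$

## 4. Proof of the theorem

First let $E$ be the spreading model of a normalized block sequence, as in Section 3.

**Proof of (a).** Let $(u_j)$ be a normalized block sequence in $E$. Apply Lemma 2 repeatedly to tails of $(u_j)$, each time truncating the series that defines $t_m$. This gives unit vectors $w_1<w_2<\cdots$ in $\operatorname{span}(u_j)$ and integers $0=m_0<m_1<\cdots$ with
$$\sum_{m_{n-1}<i\le m_n}p_i(w_n)>\frac14\qquad\text{for all }n.$$
For a finite sum $w=\sum_n c_nw_n$, deleting coordinates gives $p_i(w)\ge|c_n|\,p_i(w_n)$ for all $i$ and $n$. By Lemma 1,
$$\sum_n|c_n|\ \ge\ \|w\|_E\ \ge\ \sum_n\ \sum_{m_{n-1}<i\le m_n}p_i(w)\ \ge\ \frac14\sum_n|c_n| .$$
So every block subspace of $E$ contains $\ell_1$. By Bessaga–Pełczyński, so does every infinite-dimensional closed subspace.

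**Proof of (b).** Apply Lemma 2 to the basis $(e_j)$ itself. For each $m$ it gives a nonzero $a\in c_{00}$ with
$$\|a\|_E<4\,t_m(a)\le4\,t_m(e_1)\sum_j|a_j| .$$
Since $t_m(e_1)\to0$, the basis of $E$ is not equivalent to the unit vector basis of $\ell_1$.

It is therefore weakly null. Otherwise there would be a norm-one functional $f$, a number $\delta>0$ and indices $l_1<l_2<\cdots$ with $|f(e_{l_j})|\ge\delta$ for all $j$. For every $a\in c_{00}$, a suitable choice of signs would then give
$$\|a\|_E=\Big\|\sum_j\pm a_je_{l_j}\Big\|_E\ge\delta\sum_j|a_j|,$$
which we have just excluded. By Schur's theorem, $E$ does not embed in $\ell_1$.

**Reflexivity and arbitrary basic sequences.** No normalized block sequence in $X$ is equivalent to the unit vector basis of $c_0$ or $\ell_1$. Otherwise a subsequence would have a spreading model isomorphic to $c_0$ or $\ell_1$, contrary to (a) or (b) respectively. By James's theorem, $X$ is reflexive.

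Every normalized basic sequence in $X$ is therefore weakly null. By Bessaga–Pełczyński, it has a subsequence that differs from a normalized block sequence by a norm-null sequence. If the original sequence has a spreading model $E$, then this block sequence has the same spreading model. So (a) and (b) hold for $E$.

Finally, $E$ contains $\ell_1$, so it is neither reflexive nor isomorphic to $c_0$. By (b), it is not isomorphic to $\ell_1$. $\blacksquare$

**Remark (the parameters of [AOST]).** The space in [AOST] is defined by (1), with $(n_i)$ chosen so that
$$(n_1+\dots+n_k)^{-1/p}\sum_{i\le k}3^{-i}n_i\to\infty\qquad\text{for every }p>1.$$
This implies our growth condition. Suppose instead that $n_i\le B^i$ for all $i$, and choose $\varepsilon\in(0,1)$ with $B^\varepsilon\le2$. Then
$$\sum_{i\le k}3^{-i}n_i\le\sum_{i\le k}(2/3)^i\,n_i^{1-\varepsilon}\le2(n_1+\dots+n_k)^{1-\varepsilon},$$
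which violates their condition for $1/p=1-\varepsilon$. So the theorem applies to the original space, for every choice of parameters allowed there.
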